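\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}

\title{Sample complexity of separated latent class models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A latent class model describes $n$ binary responses as a mixture of $k$ product
distributions. If every item separates the classes by at least $\zeta$, the
parameters are identifiable once $n\ge 2k-1$. The known bounds on the sample
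size needed to estimate them do not match for well separated classes, and they
do not show how a longer test helps. We determine this sample size for every
$n\ge2k-1$. With $\lambda=1/(n\zeta^2)$, it is
$\exp\{\Theta(\min(k,\lambda)\log(e+\lambda/k))\}$, up to polynomial factors.
For $n=2k-1$ and small error $\varepsilon$, it is
$\varepsilon^{-2}(k\zeta)^{-(4k-2)}$ up to a factor $e^{O(k)}$, provided that the
class proportions are at least $e^{-O(k)}$.
\end{abstract}

\section{Introduction}

Latent class models are used in educational testing, medical diagnosis,
crowdsourcing and causal inference. Each subject belongs to one of $k$
unobserved classes and gives $n$ binary responses, which are independent given
the class. One may wish to estimate only the distribution of the responses
\cite{FOS,CM}. Often, however, the classes themselves are of interest, and then
their proportions and response probabilities must be recovered.

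Identifiability of these parameters is well understood. It holds generically
for short tests \cite{AMR}. It holds at every parameter value if $2k-1$ items
each distinguish all the classes \cite{TMM}, and binomial mixtures show that
$2k-1$ cannot be reduced \cite{Teicher}. The quantitative form of this
assumption is that the $k$ response probabilities of each item are at least
$\zeta$ apart. Under it, Gordon, Mazaheri, Rabani and Schulman \cite{GMRS}
estimated the parameters from $\zeta^{-O(k^2\log k)}$ subjects. The best bound
known to us is $\zeta^{-O(k)}$, due to Gordon, Jahn, Mazaheri, Rabani and
Schulman \cite{GJMRS}. For short tests they also extended the lower bound
$e^{\Omega(k)}$ of \cite{RSS} to $(k\zeta)^{-\Omega(k)}$. Inverse bounds for
identically distributed items are surveyed in \cite{NW}.

These results leave three questions. First, the bounds match only when $\zeta$
is polynomially smaller than $1/k$. When $\zeta$ is of order $1/k$, the answer
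could be anywhere between $e^{\Omega(k)}$ and $k^{O(k)}$. Second, the power of
$\zeta$ is known only up to a constant factor. Third, the upper bound does not
improve as $n$ grows, although a very long test reveals the class of each
subject. The rate at which items can be exchanged for subjects is thus unknown.
The upper bounds are the harder part of these questions. Different items may
order the classes differently, so the problem does not reduce to a mixture on
the line, and a fitted class may resemble different true classes on different
items.

The purpose of this paper is to answer the three questions. We obtain matching
upper and lower bounds, up to constants in the exponent, for all test lengths.
For short tests we obtain the exact power of $\zeta$.

The paper is organized as follows. Section~\ref{sec:basic} specifies the model
and gives the result for short tests. Section~\ref{sec:comp} presents an
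estimator for short tests that is efficient to compute.
Section~\ref{sec:long} treats tests of arbitrary length, and
Section~\ref{sec:disc} contains a discussion. The theorems are proved in
Section~\ref{sec:proofs}, with two propositions deferred to the Appendix.

\section{Model specifications and results for short tests}\label{sec:basic}

\subsection{Model specifications}

The model has the following ingredients.

\emph{Classes}: a subject belongs to class $j\in\{1,\dots,k\}$ with probability
$\pi_j$. The number $k$ is known.

\emph{Responses}: for $q\in[0,1]^n$, let $P_q$ be the law of independent
Bernoulli variables $X=(X_1,\dots,X_n)$ with mean $q$, and let $\E_q$ be its
expectation. The responses in class $j$ have law $P_{m_j}$, where
$m_j=(m_{1j},\dots,m_{nj})^\top$.

\emph{Data}: with $\theta=(\pi,m)$, we observe $N$ independent draws from
$P_\theta=\sum_j\pi_jP_{m_j}$.

We work under the following conditions.
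\begin{enumerate}
\item[C1] $k\ge2$ and $n\ge2k-1$.
\item[C2] $|m_{ij}-m_{il}|\ge\zeta$ for all $i$ and all $j\ne l$, where
$0<\zeta\le1/k$.
\item[C3] $\pi_j\ge w$ for all $j$, where $0<w\le1/(2k)$.
\end{enumerate}
No model has separation above $1/(k-1)$ or all proportions above $1/k$. Hence
the upper limits on $\zeta$ and $w$ cost at most a factor of two. Let $\Theta$
be the set of parameters satisfying C2 and C3, and put
\[
\lambda=\frac1{n\zeta^2}.
\]

\begin{definition}
The distance between two parameters is
\[
d(\theta,\theta')=\min_\sigma\max_{i,j}
\max\{|\pi_j-\pi'_{\sigma(j)}|,\ |m_{ij}-m'_{i\sigma(j)}|\},
\]
where $\sigma$ ranges over permutations of the classes. The \emph{sample
complexity} $N^*(\varepsilon)$ is the least $N$ for which some estimator
satisfies $d(\hat\theta,\theta)\le\varepsilon$ with probability at least $3/4$
for every $\theta\in\Theta$.
\end{definition}

\subsection{Estimation of the parameters}

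\subsubsection*{Shifted products}
For a set $S$ of items, let $T(S)$ be the matrix with rows indexed by the
subsets $I\subseteq S$ and with entry $\prod_{i\in I}m_{ij}$ in column $j$. It
is called the $T$-matrix in \cite{LXY} and the Hadamard extension in
\cite{GS}. For any constants $a_i$,
\[
\E_{m_j}\prod_{i\in S}(X_i-a_i)=\prod_{i\in S}(m_{ij}-a_i),
\]
and the right side is a linear combination of the rows of $T(S)$. This row
transformation appears in \cite[proof of Proposition 6.6]{LXY}; see also
\cite{Xu,TMM}. Taking $a_i=m_{il}$ removes class $l$ at the cost of one item.

We apply the transformation to blocks of items. The variable $X_i$ is replaced
by the indicator of a \emph{halfspace} $\{x\in\{0,1\}^n:u^\top x>t\}$ that
depends on one block. We then choose which block removes which class.

\subsubsection*{The estimator}
Let $\cA$ be the finite family of all intersections of at most $3k$
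halfspaces, and let $\|P-P'\|_\cA=\max_{A\in\cA}|P(A)-P'(A)|$. With $\hat P$
the empirical distribution, define
\begin{equation}\label{eq:est}
\hat\theta\in\arg\min_{\theta'\in\Theta}\|P_{\theta'}-\hat P\|_\cA .
\end{equation}
This is a minimum distance estimator in the sense of \cite{DL}. The minimum
exists because $\Theta$ is compact.

\subsection{Example}

Consider two items and three classes, with $m_1=(0.2,0.2)^\top$,
$m_2=(0.5,0.8)^\top$ and $m_3=(0.8,0.5)^\top$. The class means of
$(X_1-0.5)(X_2-0.5)$ are $(0.09,0,0)$. Those of $(X_1-0.8)(X_2-0.8)$ are
$(0.36,0,0)$. Both products isolate class 1, but the second gives a stronger
signal. In general, an arbitrary assignment of $k-1$ items to the unwanted
classes guarantees only $\zeta^{k-1}$. Each item has room for few classes near
the class of interest, however, and so some assignment gives at least
$(k-1)!\,(\zeta/2)^{k-1}$.

\subsection{Basic result}

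Throughout, $c$ and $C$ are positive absolute constants whose values may change
from line to line.

\begin{theorem}\label{thm:short}
Assume \textup{C1--C3} and $\lambda\ge k/2$. Then
\[
\frac{c^k}{\varepsilon^2}\Bigl(\frac\lambda k\Bigr)^{2k-1}
\le N^*(\varepsilon)\le
\frac{C^kn}{w^2\varepsilon^2}\Bigl(\frac\lambda k\Bigr)^{2k-1}.
\]
The upper bound holds for all $0<\varepsilon<1$ and is attained by
\eqref{eq:est}. The lower bound holds for $\varepsilon\le\varepsilon_k$, where
$\varepsilon_k>0$ depends only on $k$.
\end{theorem}

\begin{remark}
If $n=2k-1$, the condition $\lambda\ge k/2$ is automatic. For
$w\ge e^{-O(k)}$ and $\varepsilon\le\varepsilon_k$, the theorem then gives
$N^*(\varepsilon)=e^{\pm O(k)}\varepsilon^{-2}(k\zeta)^{-(4k-2)}$.
\end{remark}

\begin{remark}
The exponent $4k-2$ is familiar for mixtures on the line \cite{HK,WY}, and the
corresponding error amplification is known in super-resolution \cite{BGY}. Our
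lower bound uses identical items and the moment matching method of those
works. The upper bound shows that arbitrary items, with $nk$ unknown response
probabilities, have the same exponent.
\end{remark}

\section{A computationally efficient estimator}\label{sec:comp}

The minimization in \eqref{eq:est} is expensive. The spectral method
\cite{Anderson,LRA,AHK}, which is also the basis of \cite{GJMRS}, gives a cheap
alternative. We describe it in a form that is used again for long tests.

Let $S_1$ and $S_2$ be disjoint sets of items. Let $\Phi$ and $\Psi$ be vector
functions of the responses in $S_1$ and $S_2$, respectively, and let $Z$ be a
scalar function of the remaining responses. The inputs are approximations to
\begin{equation}\label{eq:moments}
W=\E\Phi\Psi^\top,\qquad W_Z=\E Z\Phi\Psi^\top,\qquad
u_g=\E g\Phi,\qquad v_h=\E h\Psi,
\end{equation}
where $g\in\{1\}\cup\{X_i:i\notin S_1\}$ and $h\in\{1\}\cup\{X_i:i\in S_1\}$.
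Hats denote the approximations.
\begin{enumerate}
\item Let $U$ and $V$ contain the first $k$ left and right singular vectors of
$\hat W$. Put $\hat G=U^\top\hat WV$.
\item Find the spectral projections $\hat\Pi_1,\dots,\hat\Pi_k$ of
$\hat F=U^\top\hat W_ZV\hat G^{-1}$.
\item Put $\hat b_j(g,h)=\hat v_h^\top V\hat G^{-1}\hat\Pi_jU^\top\hat u_g$.
Return $\hat\pi_j=\hat b_j(1,1)$. Return $\hat m_{ij}=\hat b_j(X_i,1)/\hat\pi_j$
for $i\notin S_1$, and $\hat m_{ij}=\hat b_j(1,X_i)/\hat\pi_j$ for $i\in S_1$.
\end{enumerate}
The output is arbitrary if a step is undefined.

\begin{theorem}\label{thm:comp}
Assume \textup{C1--C3} and let $0<\varepsilon<1$. Take $|S_1|=|S_2|=k-1$, let
$\Phi$ and $\Psi$ list the products $\prod_{i\in I}X_i$ over all subsets of
$S_1$ and $S_2$, and let $Z$ be one further response. If
\[
N\ge w^{-C}\Bigl(\frac8{k\zeta}\Bigr)^{Ck}\frac{\log n}{\varepsilon^2},
\]
then the procedure applied to the empirical moments has error at most
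$\varepsilon$ with probability at least $3/4$. It uses $2^{O(k)}nN$ arithmetic
operations, one singular value decomposition of order $2^{k-1}$ and one
eigendecomposition of order $k$.
\end{theorem}

For $\zeta$ of order $1/k$, the factor $k^{O(k)}$ in the sample size and
running time of \cite{GJMRS} is thus reduced to $e^{O(k)}$.

\section{Extension to tests of arbitrary length}\label{sec:long}

When $\lambda$ is much smaller than $k$, the responses of one subject already
exclude all but $O(1+\lambda)$ classes. Only these need to be removed by a
shifted product. Define
\[
\cE=\min(k,\lambda)\,\log\Bigl(e+\frac\lambda k\Bigr).
\]

\begin{theorem}\label{thm:all}
Assume \textup{C1--C3} and let $0<\varepsilon\le1/(6k)$. Then
\[
\frac{e^{\cE/300}}{36k^3\varepsilon^2}\le N^*(\varepsilon)\le
\frac{n\,e^{C\cE}}{w^C\varepsilon^2}.
\]
The upper bound is attained by \eqref{eq:est}.
\end{theorem}

\begin{corollary}
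In the setting of Theorem~\ref{thm:all}, let $k\to\infty$, with $n$, $1/w$ and
$1/\varepsilon$ bounded by polynomials in $k$. Then $N^*(\varepsilon)$ is bounded
by a polynomial in $k$ if and only if $n=\Omega(1/(\zeta^2\log k))$.
\end{corollary}

Indeed, $\cE=O(\log k)$ if and only if $\lambda=O(\log k)$.

\begin{remark}
For $\zeta=1/k$, the sample complexity is $e^{\Theta(k^2/n)}$ up to polynomial
factors. It becomes polynomial at $n\asymp k^2/\log k$. At that length,
subjects from neighboring classes may still be almost indistinguishable. The
analogous threshold for Gaussian mixtures in fixed dimension, a separation of
order $1/\sqrt{\log k}$, is established in \cite{QGRDZ}.
\end{remark}

\section{Discussion}\label{sec:disc}

We have determined how the sample complexity of a separated latent class model
depends on the number of classes, the number of items and the separation. Test
length and separation enter the exponent only through $n\zeta^2$. At this level
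of precision, identical items are the least favorable case.

Several questions remain. First, for long tests our result is statistical. We
do not know whether the bound in Theorem~\ref{thm:all} can be attained in time
polynomial in $n$ and the sample size. Second, the constants in the exponent of
that theorem do not match, and we have made no attempt to optimize them.
Lastly, condition C2 asks every item to separate every pair of classes. This
fails in diagnostic models, where an item has few distinct response
probabilities. Our upper bounds use C2 to limit the number of classes near a
given point, and other designs would require a different count.

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Preliminary lemmas and propositions}

For a set $B$ of items, write $|q|_B=(\sum_{i\in B}q_i^2)^{1/2}$. Matrix norms
are spectral norms unless indicated, and $\sigma_k$ is the $k$th singular value.

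The first lemma is a halfspace version of a total variation bound of
Kontorovich \cite{Kon}.

\begin{lemma}\label{lem:half}
For $p,q\in[0,1]^n$, there is a halfspace $H$ depending only on $B$ such that
$|P_p(H)-P_q(H)|\ge\min(1,|p-q|_B)/7$.
\end{lemma}

\begin{proof}
Restrict all vectors to $B$. By replacing some $X_i$ with $1-X_i$, assume that
$\Delta=p-q\ge0$. Let $D=|\Delta|_B>0$, $u=\Delta/D$, $Y=u^\top X$ and
$\mu=u^\top q$. Put $g(y)=\int_{\mu-2}^{\mu+3}\one(y>t)\,dt$ and
$f(a)=\E_{q+a\Delta}\,g(Y)$. With $Y_i=Y-u_iX_i$,
\[
f'(a)=\sum_i\Delta_i\,\E_{q+a\Delta}\{g(Y_i+u_i)-g(Y_i)\}\ge0 .
\]
If $a\le\min(1,1/D)$, then $Y_i$ has mean in $[\mu-1,\mu+1]$ and variance at
most $1/4$. Thus $|Y_i-\mu|\le2$ with probability at least $3/4$, and on this
event the increment of $g$ equals $u_i$. Hence $f'(a)\ge3D/4$ for these $a$, and
$f(1)-f(0)\ge\frac34\min(1,D)$. The integral defining $g$ has length $5$, so
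$H=\{Y>t\}$ works for some $t$.
\end{proof}

\begin{lemma}\label{lem:prod}
Let $B_1,\dots,B_r$ be disjoint and let $p,q_1,\dots,q_r\in[0,1]^n$. Let $H_t$ be
the halfspace of Lemma~\ref{lem:half} for $p,q_t,B_t$, and put
$\psi=\prod_{t}\{\one_{H_t}-P_{q_t}(H_t)\}$. Then $|\psi|\le1$,
\[
\E_{q_t}\psi=0\quad(1\le t\le r),\qquad
|\E_p\psi|\ge7^{-r}\prod_t\min(1,|p-q_t|_{B_t}).
\]
Moreover, any product of $r$ factors $\one_H-a$ with $a\in[0,1]$ is a linear
combination of indicators of intersections of at most $r$ halfspaces. The
absolute values of its coefficients sum to at most $2^r$.
\end{lemma}

\begin{proof}
The factors of $\psi$ are independent under every product law. For the last
assertion, expand the product.
\end{proof}

\begin{lemma}\label{lem:space}
Assume \textup{C2}. Let $p\in[0,1]^n$ and $0<s\le\zeta\sqrt{|B|}$. If
$D_1\le\dots\le D_k$ are the distances $|p-m_l|_B$ in increasing order, then
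$D_h\ge hs/4$ for $h\ge2$.
\end{lemma}

\begin{proof}
If $y_1,\dots,y_h$ are pairwise at least $\zeta$ apart, then for every $a$,
\[
\sum_l(y_l-a)^2\ge\frac1h\sum_{l<l'}(y_l-y_{l'})^2\ge\frac{\zeta^2h(h^2-1)}{12}.
\]
Apply this to the $h$ nearest classes and sum over $B$. We obtain
$D_h^2\ge s^2(h^2-1)/12\ge s^2h^2/16$.
\end{proof}

The next proposition is a standard perturbation bound for the spectral method.
We include a proof for completeness.

\begin{proposition}\label{prop:spec}
In the setting of Section~\ref{sec:comp}, let $A$ and $B$ have columns
$\E_{m_j}\Phi$ and $\E_{m_j}\Psi$, and let $z_j=\E_{m_j}Z\in[0,1]$. Suppose that,
for some $K\ge k$, the $k$ singular values of $A$ and of $B$ lie in $[1/K,K]$,
that $\pi_j\ge1/K$, and that $|z_j-z_l|\ge1/K$ for $j\ne l$. If each input is
within $\tau\le K^{-C}$ of \eqref{eq:moments} in norm, then the output is within
$K^C\tau$ of $\theta$. If these inputs are the exact moments of a $k$-class
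model $\theta'$, then the output is $\theta'$, up to the order of the classes.
\end{proposition}

\begin{proof}
Let $D=\operatorname{diag}(\pi)$ and $\Lambda=\operatorname{diag}(z)$. Then
$W=ADB^\top$, $W_Z=A\Lambda DB^\top$ and $\sigma_k(W)\ge K^{-3}$. Put
$A_0=U^\top A$, $B_0=V^\top B$ and $G=U^\top WV=A_0DB_0^\top$. Since
$\sigma_k(\hat G)=\sigma_k(\hat W)$, both $G$ and $\hat G$ have least singular
value at least $K^{-3}-2\tau\ge K^{-3}/2$. Hence $A_0^{-1}=DB_0^\top G^{-1}$ has
norm at most $2K^4$. Furthermore,
\[
F:=U^\top W_ZVG^{-1}=A_0\Lambda A_0^{-1},\qquad\|\hat F-F\|\le K^{O(1)}\tau .
\]
On the circle of radius $1/(3K)$ about $z_j$, the resolvent of $F$ has norm at
most $6K^6$. By the Neumann series, the resolvent of $\hat F$ exists there and
differs from it by at most $K^{O(1)}\tau$. Integrating over the circle shows
that the corresponding spectral projection of $\hat F$ is within $K^{O(1)}\tau$
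of $\Pi_j=A_0e_je_j^\top A_0^{-1}$, where $e_j$ is the $j$th unit vector. It
therefore has rank one. So $\hat F$ has one simple eigenvalue in each circle,
and these eigenvalues are real because $\hat F$ is real.

Let $\bar g$ and $\bar h$ be the vectors of class means of $g$ and $h$.
Conditional independence gives $U^\top u_g=A_0D\bar g$ and
$V^\top v_h=B_0D\bar h$. Therefore
\[
v_h^\top VG^{-1}\Pi_jU^\top u_g=\pi_j\bar g_j\bar h_j .
\]
Every factor on the left has norm at most $K^{O(1)}$ and is estimated within
$K^{O(1)}\tau$. As $\pi_j\ge1/K$, the first assertion follows.

If the inputs come from $\theta'$, then $\hat G=A_0'D'B_0'^\top$. The three
factors are invertible because $\hat G$ is. Thus
$\hat F=A_0'\Lambda'A_0'^{-1}$, its eigenvalues are distinct, and the last
display holds exactly for $\theta'$.
\end{proof}

The following two propositions are the main step. They bound the distance
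between parameters by the distance between distributions, and are proved in
the Appendix.

\begin{proposition}\label{prop:short}
Assume \textup{C1--C3}. For all $\theta,\theta'\in\Theta$,
\[
d(\theta,\theta')\le C^kw^{-1}(1+\lambda/k)^{k-1/2}\,\|P_\theta-P_{\theta'}\|_\cA .
\]
\end{proposition}

\begin{proposition}\label{prop:long}
Assume \textup{C1--C3} and $k>4000(1+\lambda)$. For all $\theta,\theta'\in\Theta$,
\[
d(\theta,\theta')\le w^{-C}e^{C\lambda}\,\|P_\theta-P_{\theta'}\|_\cA .
\]
\end{proposition}

For the lower bounds we use Le Cam's method, with an orthogonal expansion like
the one for Gaussian mixtures in \cite{WY}.

\begin{lemma}\label{lem:lower}
Let $\theta,\theta'\in\Theta$ and $\chi^2=\chi^2(P_{\theta'}\|P_\theta)$.
\begin{enumerate}
\item[(a)] If $d(\theta,\theta')>2\varepsilon$, then
$N^*(\varepsilon)\ge1/(2\chi^2)$.
\item[(b)] Suppose that $m_{ij}=\frac12+z_j$ and $m'_{ij}=\frac12+z'_j$ for all
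$i$, that $\pi$ is uniform, and that some $z_j$ is zero. With
$\Delta_r=\sum_j\{\pi'_j(z'_j)^r-\pi_jz_j^r\}$,
\[
\chi^2\le k\sum_{r\ge1}\Bigl(\frac{4en}r\Bigr)^r\Delta_r^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A successful estimator forces the total variation distance between the two
laws of the sample to be at least $1/2$. By Pinsker's inequality, its square is
at most $N\chi^2/2$.

(b) Relative to the uniform law on $\{0,1\}^n$, the density of $P_\theta$ is at
least $1/k$. The difference of the two densities is
$\sum_I2^{|I|}\Delta_{|I|}\prod_{i\in I}(2x_i-1)$. Apply Parseval's identity and
$\binom nr\le(en/r)^r$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:short} and
\ref{thm:all}]
We use two standard facts. Intersections of at most $r$ halfspaces in
$\mathbb R^n$ have VC dimension at most $2(n+1)r\log_2(3r)$ \cite{BEHW}. Over a
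class of VC dimension $v$, the expected uniform deviation of the empirical
distribution is at most $C\sqrt{v/N}$ \cite{DL}. By \eqref{eq:est} and Markov's
inequality, with probability at least $3/4$,
\begin{equation}\label{eq:vc}
\|P_{\hat\theta}-P_\theta\|_\cA\le2\|\hat P-P_\theta\|_\cA
\le C\sqrt{nk\log k/N}.
\end{equation}
If $\lambda\ge k/2$, then $1+\lambda/k\le3\lambda/k$, and
Proposition~\ref{prop:short} gives the bound in Theorem~\ref{thm:short}.

For Theorem~\ref{thm:all}, suppose first that $k\le4000(1+\lambda)$. By treating
$\lambda\ge k$ and $\lambda<k$ separately, we see that
$k\log(e+\lambda/k)\le C(1+\cE)$. The constant in Proposition~\ref{prop:short} is
then at most $w^{-1}e^{C(1+\cE)}$. Otherwise $\lambda\le\cE$, and
Proposition~\ref{prop:long} applies. In both cases \eqref{eq:vc} gives the
result, because $k$ and absolute constants are bounded by powers of $1/w$.
\end{proof}

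\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:all}]
Let $\pi$ be uniform and $z_j=z_j'=\zeta(j-\lceil k/2\rceil)\in[-\frac12,\frac12]$.
For $1\le M\le k-1$, take $M+1$ consecutive classes, including the one with
$z_j=0$. Let $v$ have entries $(-1)^h\binom Mh/\binom M{\lfloor M/2\rfloor}$,
$0\le h\le M$, on these classes and zero elsewhere. Put
$\pi'=\pi+3\varepsilon v$. Then $\theta,\theta'\in\Theta$. Since $\pi$ is uniform
and $\max_j|v_j|=1$, we have $d(\theta,\theta')\ge3\varepsilon$.

Suppose that $\lambda\ge100$. Choose $M=\min(k-1,\lfloor\lambda/50\rfloor)$, so that
$M\ge\min(k,\lambda)/100$. As $v$ is a finite difference of order $M$, we have
$\Delta_r=0$ for $r<M$. For all $r$, $|\Delta_r|\le3\varepsilon k(M\zeta)^r$. Let
$y=\lambda/(4eM)$. Then $y\ge4$ and $y\ge\lambda/(11k)$, whence
$e+\lambda/k\le12y\le y^3$. By Lemma~\ref{lem:lower}(b),
\[
\chi^2\le9k^3\varepsilon^2\sum_{r\ge M}y^{-r}\le18k^3\varepsilon^2e^{-\cE/300}.
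\]
If $\lambda<100$, choose $M=1$. Then
$\chi^2\le\chi^2(\pi'\|\pi)=18k\varepsilon^2$ and $\cE<400$. Since
$e^{4/3}<4\le k^2$, the same bound holds. Lemma~\ref{lem:lower}(a) completes the
proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:short}]
For $\lambda<400k$, the bound follows from the one just proved by decreasing
$c$. Assume that $\lambda\ge400k$. Then $(k\zeta)^2\le k/\lambda\le1/400$.

Start from $\pi_j=1/k$ and $y_j=(j-\lceil k/2\rceil)/k$. By Hermite interpolation,
the map $(\pi,y)\mapsto(\sum_j\pi_jy_j^r)_{0\le r\le2k-1}$ has an invertible
derivative at this point. Hence there is a smooth curve $(\pi(t),y(t))$ through
it, depending only on $k$, along which the moments of orders $0,\dots,2k-2$ are
constant and the moment of order $2k-1$ increases by $t$. For any polynomial
$f$, the derivative of $\sum_j\pi_j(t)f(y_j(t))$ is the coefficient of
$y^{2k-1}$ in the Hermite interpolant of $f$ at the nodes $y_j(t)$. We use this
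twice.

First, let $\ell(y)=\prod_{l>1}(y-y_l)/(y_1-y_l)$ and
$f(y)=\{1-2\ell'(y_1)(y-y_1)\}\ell(y)^2$. Then $f(y_j)=\one(j=1)$ and
$f'(y_j)=0$ for all $j$, so
\[
\Bigl|\frac{d\pi_1}{dt}(0)\Bigr|
=\frac{2\sum_{l>1}(y_l-y_1)^{-1}}{\prod_{l>1}(y_l-y_1)^2}\ge2 .
\]
Choose $\varepsilon_k\le1/(6k)$ so that the following hold for
$0\le t\le3\varepsilon_k$: the nodes lie in $[-1,1]$, all gaps and weights are at
least $1/(2k)$, and $|\pi_1(t)-1/k|\ge t$.

Second, for $f(y)=y^r$, the coefficient is a divided difference of order
$2k-1$ with nodes in $[-1,1]$. Its absolute value is at most
$\binom r{2k-1}\le2^r$.

Let $\theta$ and $\theta'$ correspond to $t=0$ and $t=3\varepsilon$, with response
probabilities $\frac12+2k\zeta y_j(t)$. Both lie in $\Theta$, and
$d(\theta,\theta')\ge3\varepsilon$. We have $\Delta_r=0$ for $r<2k-1$, and
$|\Delta_r|\le3\varepsilon(4k\zeta)^r$ otherwise. Therefore
\[
\chi^2\le9k\varepsilon^2\sum_{r\ge2k-1}\Bigl(\frac{64ek^2}{\lambda r}\Bigr)^r
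\le18k\varepsilon^2\Bigl(\frac{174k}\lambda\Bigr)^{2k-1},
\]
and Lemma~\ref{lem:lower}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Fix a class $j$ and a set $S$ of $k-1$ items. For each item $i$, the $h$th
smallest of the numbers $|m_{ij}-m_{il}|$, $l\ne j$, is at least $h\zeta/2$. For a
uniformly random bijection $i\mapsto l(i)$ from $S$ to the other classes, the
expectation of $\sum_i\log|m_{ij}-m_{il(i)}|$ is the average over $i$ of
$\sum_{l\ne j}\log|m_{ij}-m_{il}|$. Some bijection therefore satisfies
\[
\prod_{i\in S}|m_{ij}-m_{il(i)}|\ge(k-1)!\,(\zeta/2)^{k-1}\ge\{k\zeta/(2e)\}^{k-1}.
\]
The polynomial $\prod_i(X_i-m_{il(i)})$ has mean zero in the other classes, and
its coefficient vector has Euclidean norm at most $2^{(k-1)/2}$. After
normalization, these $k$ vectors form a left inverse of $T(S)$. Thus
\[
\sigma_k(T(S))\ge k^{-1/2}(k\zeta/8)^{k-1},\qquad
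\|T(S)\|\le(k2^{k-1})^{1/2}.
\]
Proposition~\ref{prop:spec} applies with $K=w^{-1}\{8/(k\zeta)\}^{k-1}$. The inputs
have $O(n4^k)$ entries, each an average of binary variables. Hoeffding's
inequality and a union bound give $\tau\le\varepsilon K^{-C}$ at the stated sample
size. The operation count is immediate.
\end{proof}

\appendix
\section*{Appendix: Technical proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
Partition the items into $2k-1$ blocks $B_t$, each of size at least
$b=\lfloor n/(2k-1)\rfloor\ge n/(4k)$. Put
\[
s=\min(\zeta\sqrt b,\,2/k),\qquad\beta=ks/2,\qquad\gamma=(14e)^{-2k}/k .
\]
Then $\frac14(1+\lambda/k)^{-1/2}\le\beta\le1$. Let
$\eta=\|P_\theta-P_{\theta'}\|_\cA$ and $\xi=4^k\eta/(\gamma\beta^{2k-1})$. It
suffices to prove $d(\theta,\theta')\le60k^2\xi/w$. As $d\le1$, we may assume that
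$\xi\le w/(60k^2)$. By Lemma~\ref{lem:prod}, a shifted product with at most $2k-1$
factors has expectations under $P_\theta$ and $P_{\theta'}$ that differ by at most
$4^k\eta$.

Fix a class $j$ of $\theta$. Regard the columns of $m$ and $m'$ as $2k$ labelled
points. Call such a point $q$ \emph{close in block $t$} if
$|m_j-q|_{B_t}<s/2$. By C2, no $m_l$ with $l\ne j$ is close in any block. By
Lemma~\ref{lem:space}, at most one column of $m'$ is close in each block.

\medskip\noindent\emph{Step 1: assigning points to blocks.}
Let $\cQ$ consist of $r$ of the points other than $m_j$, and take any $r$
blocks. Suppose that no point of $\cQ$ is close in all these blocks. We claim
that there is a bijection $t\mapsto q_t$ from the blocks to $\cQ$, with no $q_t$
close in block $t$, for which Lemma~\ref{lem:prod} with $p=m_j$ gives
\begin{equation}\label{eq:signal}
|\E_{m_j}\psi|\ge\gamma\beta^r .
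\end{equation}
To see this, define
\[
\rho_t(q)=\beta^{-1}\min\{\beta,\max(s/2,|m_j-q|_{B_t})\}\in[1/k,1].
\]
By Lemma~\ref{lem:space}, the $h$th smallest value of $\rho_t$ over the columns of
either matrix is at least $h/(2k)$. Consequently, for each $t$,
\[
\prod_{q\in\cQ}\rho_t(q)\ge\{k!/(2k)^k\}^2\ge(2e)^{-2k}.
\]
Give a bijection the score
\[
\sum_t\log\rho_t(q_t)-(\log k)\cdot\#\{t:q_t\text{ is close in block }t\}.
\]
A uniformly random bijection has at most one close pair in expectation. Hence
some bijection has score at least $-2k\log(2e)-\log k$.

If $q_t$ is close in block $t$, choose a block $t'$ in which it is not close,
and exchange $q_t$ with $q_{t'}$. Neither new pair is close, because block $t$ has
only one close point. The product of the two values of $\rho$ was at most $1/k$
and is now at least $1/k^2$. The number of close pairs has dropped, so the score
has not decreased. By repeating this, we reach a bijection with no close pair
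and with $\prod_t\rho_t(q_t)\ge(2e)^{-2k}/k$. For pairs that are not close,
$\min(1,|m_j-q_t|_{B_t})\ge\beta\rho_t(q_t)$. This proves \eqref{eq:signal}.

\medskip\noindent\emph{Step 2: matching the classes.}
Suppose that no column of $m'$ is close in every block. Apply Step 1 to all
$2k-1$ points other than $m_j$. The resulting $\psi$ has mean zero under
$P_{\theta'}$, and its mean under $P_\theta$ has absolute value at least
$w\gamma\beta^{2k-1}$. This gives $\xi\ge w$, a contradiction.

Thus, for each $j$, some column of $m'$ is at distance less than $s/2$ from $m_j$
in every block. Different $j$ give different columns, since
$|m_j-m_l|_{B_t}\ge s$. Relabel $\theta'$ so that this column is $m'_j$.

\medskip\noindent\emph{Step 3: the response probabilities.}
Fix $j$ and a block $t$. Apply Step 1 to the other $2k-2$ blocks and the points
$m_l,m'_l$ with $l\ne j$, none of which is close in any block. Let $\psi$ be the
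resulting product, and put $a=\E_{m_j}\psi$ and $a'=\E_{m'_j}\psi$. For a halfspace
$H$ depending only on $B_t$, the function $\psi\cdot\{\one_H-P_{m'_j}(H)\}$ has mean
zero under $P_{\theta'}$. Its mean under $P_\theta$ is
$\pi_ja\{P_{m_j}(H)-P_{m'_j}(H)\}$. Since $|a|\ge\gamma\beta^{2k-2}$,
\begin{equation}\label{eq:block}
|P_{m_j}(H)-P_{m'_j}(H)|\le\beta\xi/\pi_j .
\end{equation}
This holds for every block $t$. Taking $H=\{X_i=1\}$ gives
$|m_{ij}-m'_{ij}|\le\xi/w$ for all $i$.

\medskip\noindent\emph{Step 4: the proportions.}
Keep one of the products $\psi$ from Step 3. Under $P_{m_j}$, each of its factors
has a mean of absolute value at least $s/14=\beta/(7k)$. By \eqref{eq:block},
$a'/a=\prod_t(1+\delta_t)$ with
\[
\sum_t|\delta_t|\le x:=14k^2\xi/\pi_j\le1/4 .
\]
Hence $|a'/a-1|\le2x\le1/2$. Comparing the means of $\psi$ under the two models
gives $|\pi_j-\pi'_ja'/a|\le4^k\eta/|a|\le\xi$. It follows that
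$|\pi_j-\pi'_j|\le2(\xi+2x\pi_j)\le60k^2\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:long}]
Put $M=\lceil3072\lambda\rceil$. Then $M+1\le k$ and $n\ge k^2/\lambda>4000k$. Choose
six disjoint sets of $\lfloor n/6\rfloor\ge n/12$ items and arrange them in three
pairs. On each pair $(\Gamma,\Gamma')$ we construct, for every class $j$ of
$\theta$, a function $\phi_j$ that nearly isolates this class.

\medskip\noindent\emph{Step 1: distant classes.}
Rank the classes by $|m_j-m_l|_\Gamma$, so that $j$ has rank one. Call the classes
of ranks $2,\dots,M+1$ \emph{near}, and those of higher rank \emph{distant}. Let
$J$ be the intersection, over all distant $l$, of the halfspaces
\[
\sum_{i\in\Gamma}(m_{ij}-m_{il})\Bigl(X_i-\frac{m_{ij}+m_{il}}2\Bigr)>0 .
\]
If $l$ is distant and has rank $h$, Lemma~\ref{lem:space} gives
$|m_j-m_l|_\Gamma^2\ge h^2/(192\lambda)\ge16h$. By Hoeffding's inequality, the
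corresponding condition fails under $P_{m_j}$, and holds under $P_{m_l}$, with
probability at most $\exp(-|m_j-m_l|_\Gamma^2/2)\le e^{-8h}$. Summing over
$h\ge M+2$ gives
\begin{equation}\label{eq:gate}
P_{m_j}(J)\ge0.9,\qquad\sum_{l\text{ distant}}P_{m_l}(J)\le400^{-M}/10 .
\end{equation}

\medskip\noindent\emph{Step 2: near classes.}
Split $\Gamma'$ into $M$ blocks of at least $n/(24M)$ items. Since $\lambda\le M$,
Lemma~\ref{lem:space} applies to each block $B$ with $s=1/(5M)$. Therefore
\[
\prod_{l\text{ near}}\min(1,|m_j-m_l|_B)\ge\frac{M!}{(20M)^M}\ge(20e)^{-M}.
\]
Average the logarithm over a random bijection between blocks and near classes.
For some bijection, Lemma~\ref{lem:prod} gives a function $\psi$ with mean zero
in every near class and with $|\E_{m_j}\psi|\ge(140e)^{-M}\ge400^{-M}$.

Put $\phi_j=\one_J\psi/\E_{m_j}(\one_J\psi)$. The factors $\one_J$ and $\psi$ are
independent in every class, and $|\psi|\le1$. By \eqref{eq:gate}, the matrix
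$A=(\E_{m_l}\phi_j)_{j,l}$ has unit diagonal, and the absolute values of the other
entries in each row sum to at most $1/9$. Thus $A$ and $A^{-1}$ have absolute row
sums at most $2$, and spectral norms at most $2\sqrt k$. Moreover, $\phi_j$ is a
linear combination of indicators of intersections of at most $k-1$ halfspaces,
with absolute coefficient sum at most $R=2\cdot800^M$.

\medskip\noindent\emph{Step 3: comparing the models.}
Let $S_1$ and $S_2$ be the items of the first two pairs, and let $\Phi$ and $\Psi$
be their vectors $(\phi_1,\dots,\phi_k)^\top$. On the third pair, take the linear
combination $Z$ of the $\phi_j$ for which $\E_{m_l}Z=l/k$. The bound on $A^{-1}$
shows that its coefficients have absolute sum at most $2k$. The hypotheses of
Proposition~\ref{prop:spec} hold with $K=2/w$.

Every entry of \eqref{eq:moments} is the mean of a linear combination of
indicators of sets in $\cA$, with absolute coefficient sum at most $2kR^3$. The
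moments of $\theta'$ are therefore within
$\tau=2k^2R^3\|P_\theta-P_{\theta'}\|_\cA$ of those of $\theta$. If $\tau\le K^{-C}$,
Proposition~\ref{prop:spec} gives $d(\theta,\theta')\le K^C\tau$. Otherwise the same
inequality holds because $d\le1$. Finally, $R\le e^{C(1+\lambda)}$ and
$1/w\ge2k\ge4$, which gives the stated bound.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AMR} Allman, E.S., Matias, C. and Rhodes, J.A. (2009). Identifiability
of parameters in latent structure models with many observed variables.
\emph{Ann. Statist.} \textbf{37} 3099--3132.

\bibitem{AHK} Anandkumar, A., Hsu, D. and Kakade, S.M. (2012). A method of
moments for mixture models and hidden Markov models. In \emph{Proc. COLT}.

\bibitem{Anderson} Anderson, T.W. (1954). On estimation of parameters in latent
structure analysis. \emph{Psychometrika} \textbf{19} 1--10.

\bibitem{BGY} Batenkov, D., Goldman, G. and Yomdin, Y. (2021). Super-resolution
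of near-colliding point sources. \emph{Inf. Inference} \textbf{10} 515--572.

\bibitem{BEHW} Blumer, A., Ehrenfeucht, A., Haussler, D. and Warmuth, M.K.
(1989). Learnability and the Vapnik--Chervonenkis dimension. \emph{J. ACM}
\textbf{36} 929--965.

\bibitem{CM} Chen, S. and Moitra, A. (2019). Beyond the low-degree algorithm:
Mixtures of subcubes and their applications. In \emph{Proc. STOC}.

\bibitem{DL} Devroye, L. and Lugosi, G. (2001). \emph{Combinatorial Methods in
Density Estimation}. Springer.

\bibitem{FOS} Feldman, J., O'Donnell, R. and Servedio, R.A. (2008). Learning
mixtures of product distributions over discrete domains. \emph{SIAM J. Comput.}
\textbf{37} 1536--1564.

\bibitem{GJMRS} Gordon, S.L., Jahn, E., Mazaheri, B., Rabani, Y. and Schulman,
L.J. (2024). Identification of mixtures of discrete product distributions in
near-optimal sample and time complexity. In \emph{Proc. COLT}.

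\bibitem{GMRS} Gordon, S.L., Mazaheri, B., Rabani, Y. and Schulman, L.J.
(2021). Source identification for mixtures of product distributions. In
\emph{Proc. COLT}.

\bibitem{GS} Gordon, S.L. and Schulman, L.J. (2022). Hadamard extensions and
the identification of mixtures of product distributions. \emph{IEEE Trans.
Inform. Theory} \textbf{68} 4085--4089.

\bibitem{HK} Heinrich, P. and Kahn, J. (2018). Strong identifiability and
optimal minimax rates for finite mixture estimation. \emph{Ann. Statist.}
\textbf{46} 2844--2870.

\bibitem{Kon} Kontorovich, A. (2025). On the tensorization of the variational
distance. \emph{Electron. Commun. Probab.} \textbf{30}.

\bibitem{LRA} Leurgans, S.E., Ross, R.T. and Abel, R.B. (1993). A decomposition
for three-way arrays. \emph{SIAM J. Matrix Anal. Appl.} \textbf{14} 1064--1083.

\bibitem{LXY} Liu, J., Xu, G. and Ying, Z. (2013). Theory of self-learning
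$Q$-matrix. \emph{Bernoulli} \textbf{19} 1790--1817.

\bibitem{NW} Nguyen, X. and Wei, Y. (2026). Optimal transport based theory for
latent structured models. arXiv:2601.11465.

\bibitem{QGRDZ} Qiao, M., Guruganesh, G., Rawat, A.S., Dubey, A. and Zaheer, M.
(2022). A Fourier approach to mixture learning. In \emph{Proc. NeurIPS}.

\bibitem{RSS} Rabani, Y., Schulman, L.J. and Swamy, C. (2014). Learning
mixtures of arbitrary distributions over large discrete domains. In
\emph{Proc. ITCS}.

\bibitem{TMM} Tahmasebi, B., Motahari, S.A. and Maddah-Ali, M.A. (2018). On the
identifiability of finite mixtures of finite product measures.
arXiv:1807.05444.

\bibitem{Teicher} Teicher, H. (1963). Identifiability of finite mixtures.
\emph{Ann. Math. Statist.} \textbf{34} 1265--1269.

\bibitem{WY} Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian
mixtures via denoised method of moments. \emph{Ann. Statist.} \textbf{48}
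1981--2007.

\bibitem{Xu} Xu, G. (2017). Identifiability of restricted latent class models
with binary responses. \emph{Ann. Statist.} \textbf{45} 675--707.

\end{thebibliography}
\end{document}
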